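\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\def\Cox{\hfill $\Box$\medskip}
\def\E{{\bf E}}
\def\P{{\bf P}}
\def\R{{\bf R}}
\def\Z{{\bf Z}}
\def\one{{\bf 1}}
\def\ii{{\rm i}}
\def\ee{\epsilon}

\begin{document}
\begin{center}
{\large \bf FAIR GAMES PLAYED IN A FIXED ORDER}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{3ex}
\begin{center}
{\bf Abstract}
\end{center}
A walk on the line takes independent steps from $p$ laws of mean zero, in
an order fixed in advance. The $i$th law has a finite moment of order
$q_i\in[1,2]$. We show that these conditions force the walk to oscillate if
and only if $\sum_i(2-q_i)\le1$, and that they force recurrence when the
inequality is strict.

\section{Introduction}

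Repeated play of one fair game does not make a gambler rich. By the theorem
of Chung and Fuchs (1951), a random walk on the line with mean zero is
recurrent. It is natural to ask about a gambler who has a choice:
\begin{quote}
Can finitely many fair games be played, in an order fixed in advance, so
that the total winnings tend to infinity?
\end{quote}
Let $F_1,\ldots,F_p$ be laws on $\R$ with mean zero, none of them
concentrated at $0$. Let $\sigma(1),\sigma(2),\ldots$ be a deterministic
sequence in $\{1,\ldots,p\}$, and let the variables $X_n$ be independent
with laws $F_{\sigma(n)}$. We call $S_n=X_1+\cdots+X_n$ an
{\em interlacing} of $F_1,\ldots,F_p$.

Durrett, Kesten and Lawler (1991) showed that $S_n\to\infty$ is possible,
but not when all the variances are finite. The problem is then to find which
moment conditions exclude it. Suppose that $F_i$ has a finite absolute moment
of order $q_i$. For $p=2$ and $1<q_1,q_2<2$, Kesten and Lawler (1992) proved
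that if $q_1+q_2>3$, then every interlacing satisfies
\begin{equation}\label{KL}
\limsup_n\P[S_n<0]>0\quad\mbox{and}\quad\limsup_n\P[S_n>0]>0 .
\end{equation}
To our knowledge the problem has remained open for three or more games, and
for two games on the line $q_1+q_2=3$.

We solve it for all $p$ and all $q_i\in[1,2]$. Corollary~\ref{main} shows
that the moment conditions exclude $S_n\to\infty$ exactly when
$$\sum_{i=1}^p(2-q_i)\le1 .$$
For a common exponent $q$ this reads $q\ge2-1/p$. When the inequality is
strict we prove (\ref{KL}), and we also prove that the walk returns
infinitely often to a bounded interval. The latter does not follow from
(\ref{KL}) even for $p=2$, since a walk with heavy tails might change sign
only by long jumps.

The method comes from the study of random walks in varying dimensions by
Benjamini, Pemantle and Peres (1996). They found that the expected number of
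returns of an interlaced walk does not decide recurrence, because returns
come in clusters. They counted instead the blocks of time that contain a
return. After discarding unsuitable blocks, they estimated the chance of a
return in a block as the expected number of returns divided by the size of a
cluster. We do the same, with blocks adapted to the tails of the laws, and in
each block we watch the walk only just before the steps of one law. The main
work is to bound the size of a cluster uniformly in the way the other laws
are interlaced.

\section{Statement of results}

Let $\xi_i$ have law $F_i$, and for $x>0$ put
$$v_i(x)=\E\min(\xi_i^2,\,x|\xi_i|),\qquad
d_i(x)=\E[\,|\xi_i|\,;\,\xi_i<-x],\qquad V(x)=\prod_{i=1}^pv_i(x).$$
The function $v_i$ is positive and nondecreasing, $v_i(x)/x^2$ is
nonincreasing, and $xd_i(x)\le v_i(x)=o(x)$. Let $N(x)$ be the largest $n$
for which
$$\sum_{j\le n}v_{\sigma(j)}(x)\le x^2/100 ,$$
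and let $t_i(x)$ be the number of $j\le N(x)$ with $\sigma(j)=i$. Note that
$N(x)$ increases to infinity with $x$.

The following lemma says that a gambler who is unlikely to be far behind
must be exposed to a rare large loss. The use of $v_i$ to estimate $\E|S_n|$
goes back to Klass (1980).

\begin{lem}\label{loss}
There is an absolute constant $c_0\in(0,1)$ such that the following hold for
all large $x$ and all $M\ge1$.

\noindent$(i)$ $\E|S_n|\le x/4$ for every $n\le N(x)$.

\noindent$(ii)$ If $\P[S_{N(x)}<-c_0x]\le c_0^2/M$, then for some $i$,
\begin{equation}\label{carry}
t_i(x)\,d_i(Mx)\ge\frac{c_0}{p}\,x\quad\mbox{and}\quad
x\,d_i(Mx)\ge\frac{c_0}{p}\,v_i(x).
\end{equation}
\end{lem}

\noindent{\sc Proof:} Write $N=N(x)$ and
$Y_n=\sum_{j\le n}X_j\one_{\{|X_j|\le Mx\}}$. By the definition of $N$,
\begin{equation}\label{big}
\sum_{j\le N}\E[\,|X_j|\,;\,|X_j|>x]\le x/100 .
\end{equation}
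For $n\le N$ we have $|\E Y_n|\le x/100$ and ${\rm Var}\,Y_n\le Mx^2/100$,
so $(\E Y_n^2)^{1/2}\le\sqrt M\,x/8$. Taking $M=1$ and using (\ref{big})
proves $(i)$.

Next we show that $\E|S_N|\ge6c_0x$ for a suitable $c_0$. By the
Marcinkiewicz--Zygmund inequality, $\E|S_N|$ is at least an absolute constant
times $\E(\sum_{j\le N}X_j^2)^{1/2}$. Let
$Q=\sum_{j\le N}X_j^2\one_{\{|X_j|\le x\}}$. For large $x$ we have
$\sum_{j\le N}v_{\sigma(j)}(x)\ge x^2/200$. Hence either $\E Q\ge x^2/400$,
or the sum in (\ref{big}) is at least $x/400$. In the first case, since
$\E Q^2\le x^2\E Q+(\E Q)^2\le x^4$, H\"older's inequality gives
$$\E\sqrt Q\ge(\E Q)^{3/2}(\E Q^2)^{-1/2}\ge x/8000 .$$
In the second case we use $\sum_{j\le N}\P[|X_j|>x]\le1/100$. Restricting to
the event that exactly one step exceeds $x$ in absolute value gives
$\E\max_{j\le N}|X_j|\ge0.99\,x/400$. This proves the claim.

Since $\E S_N=0$, it follows that $\E S_N^-\ge3c_0x$. On the other hand,
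$$S_N^-\le c_0x+|Y_N|\one_{\{S_N<-c_0x\}}
+\sum_{j\le N}|X_j|\one_{\{X_j<-Mx\}} .$$
Under the hypothesis of $(ii)$, the middle term has expectation at most
$c_0x$ by Cauchy--Schwarz. Thus $\sum_it_i(x)d_i(Mx)\ge c_0x$, which gives
the first inequality in (\ref{carry}). The second follows because
$t_i(x)v_i(x)\le x^2$. \Cox

\noindent{\bf Definition:} An interlacing {\em oscillates} if
$\liminf S_n=-\infty$ and $\limsup S_n=\infty$ almost surely. It is
{\em recurrent} if $\liminf|S_n|<\infty$ almost surely. (Each of these three
events has probability 0 or 1, by Kolmogorov's law.)
\medskip

The lemma already extends the theorem of Kesten and Lawler to any number of
games. The relevant hypothesis is
\begin{equation}\label{sub}
\liminf_{x\to\infty}\frac{\log V(x)}{\log x}<1 .
\end{equation}

\begin{pr}\label{easy}
If (\ref{sub}) holds, then every interlacing satisfies (\ref{KL}).
\end{pr}

\noindent{\sc Proof:} Suppose that $\P[S_n<0]\to0$, and fix $M>1$. For every
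large $x$, Lemma~\ref{loss} provides an $i$ with
$$v_i(Mx)\ge Mx\,d_i(Mx)\ge(c_0M/p)\,v_i(x).$$
The other factors of $V$ are nondecreasing, so $V(Mx)\ge(c_0M/p)V(x)$.
By iteration, the left side of (\ref{sub}) is at least
$\log(c_0M/p)/\log M$. Letting $M\to\infty$ gives a contradiction. The same
argument applies to $-S_n$. \Cox

Our main theorem concerns the paths of the walk.

\begin{thm}\label{th}
For any interlacing $\{S_n\}$ of $F_1,\ldots,F_p$, we have:
\begin{quote}
$(i)$ If (\ref{sub}) holds, then $\{S_n\}$ is recurrent.

$(ii)$ If $\liminf_{x\to\infty}V(x)/x=0$, then $\{S_n\}$ oscillates.
\end{quote}
\end{thm}

\begin{cor}\label{main}
Let $q_1,\ldots,q_p\in[1,2]$ and $\Delta=\sum_i(2-q_i)$. Consider laws $F_i$
as above with $\E|\xi_i|^{q_i}<\infty$.
\begin{quote}
$(i)$ If $\Delta<1$, every interlacing is recurrent and satisfies (\ref{KL}).

$(ii)$ If $\Delta\le1$, every interlacing oscillates.

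$(iii)$ If $\Delta>1$, there are such laws and an interlacing of them for
which $S_n\to\infty$ almost surely.
\end{quote}
\end{cor}
\noindent(Since $\min(\xi^2,x|\xi|)\le x^{2-q}|\xi|^q$, dominated convergence
gives $v_i(x)=o(x^{2-q_i})$ when $q_i<2$. When $q_i=2$, the function $v_i$ is
bounded. So $(i)$ and $(ii)$ follow from Proposition~\ref{easy} and
Theorem~\ref{th}. Part $(iii)$ is Proposition~\ref{example}.)
\medskip

\noindent{\bf Remarks:}
\begin{enumerate}
\item In particular, two fair games with finite moments of order $3/2$ always
produce an oscillating walk. So do three games with finite moments of order
$5/3$. Neither exponent can be lowered.

\item The case $\Delta=1$ cannot be reached in general through (\ref{KL}).
The unfavorable fair game of Feller (1945) has $p=q_1=1$ and
$\P[S_n<0]\to1$.

\item Suppose that (\ref{sub}) holds, that the laws are carried by $\Z$, and
that each is used infinitely often. Suppose also that the differences of
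points in the support of $F_1$ generate $\Z$. Then every integer is visited
infinitely often. Indeed, by Lemma~2.1 of Benjamini, Pemantle and Peres
(1996), tail events for the partial sums have probability 0 or 1 when each law
is used infinitely often. So the set $B$ of sites visited infinitely often is
almost surely constant, and by Theorem~\ref{th} it is not empty. Deleting one
step $X_k$ of law $F_1$ gives another such constant set $B'$, and $B=X_k+B'$
almost surely. Hence $B$ is invariant under all integer shifts.
\end{enumerate}

\section{Proofs}

We start with two estimates on characteristic functions. The letters $c,C$
denote positive constants, which may depend on the laws but not on the
parameters $x$, $r$ and $M$. We may assume that $p\ge2$, since adding an
unused law uniform on $\{-1,1\}$ does not change $V(x)$ for $x\ge1$.

Let $\phi_i(\theta)=\E e^{\ii\theta\xi_i}$, and define
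$$a_i(x)=\E[\xi_i^2\,;|\xi_i|\le x],\quad
m_i(x)=\E[\xi_i\,;|\xi_i|\le x],\quad \rho_i(x)=\P[|\xi_i|>x],$$
$$u_i(x)=a_i(x)+x\sqrt{a_i(x)\rho_i(x)}+x|m_i(x)| .$$
Because $\E\xi_i=0$, we have $a_i\le u_i\le3v_i$. Fix $x_0$ such that all the
$a_i(x_0)$ are positive. For $x\ge x_0$ put
$$J(x)=\Big[\frac1{2x},\frac1x\Big],\qquad
R_i(x)=\min\Big\{\frac{u_i(x)}{a_i(x)}\,,\
\max_{j\ne i}\frac{u_j(x)}{a_j(x)}\Big\}\ge1 .$$

\begin{lem}\label{char}
For all large $x$, all $i$ and all $\theta\in J(x)$,
\begin{equation}\label{ch1}
1-|\phi_i(\theta)|\ge c\,\frac{a_i(x)}{x^2}\quad\mbox{and}\quad
\frac{|1-\phi_i(\theta)|}{1-|\phi_i(\theta)|}\le C\,\frac{u_i(x)}{a_i(x)} .
\end{equation}
Moreover,
\begin{equation}\label{ch2}
\int_{J(x)}\frac{d\theta}{|1-\phi_i(\theta)|}\le\frac{Cx}{u_i(x)} .
\end{equation}
\end{lem}

\begin{lem}\label{tele}
Fix $i$ and integers $0\le s<s'$, and let
\begin{equation}\label{D}
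D(\theta)=\sum_{s\le n<s',\ \sigma(n+1)=i}\E e^{\ii\theta(S_n-S_s)} .
\end{equation}
Then for all large $x$, uniformly in $s$, $s'$ and $\sigma$,
$$\int_{J(x)}|D(\theta)|\,d\theta\le\frac{Cx\,R_i(x)}{u_i(x)} .$$
\end{lem}

\noindent{\sc Proof of Lemma~\ref{char}:} We drop the index $i$ and the
argument $x$. Let $\psi=1-\phi(\theta)$ and $A={\rm Re}\,\psi$. Since
$1-\cos t\ge t^2/3$ for $|t|\le1$,
\begin{equation}\label{A}
A\ge\theta^2a/3\ge a/(12x^2).
\end{equation}
Use Taylor's formula on $\{|\xi|\le x\}$ and Cauchy--Schwarz on
$\{|\xi|>x\}$. As $\E|1-e^{\ii\theta\xi}|^2=2A$, this gives
\begin{equation}\label{taylor}
|\psi+\ii\theta m|\le\theta^2a/2+\sqrt{2\rho A}
\le\tfrac32A+\sqrt{2\rho A}.
\end{equation}
Also $\theta^2m^2\le3m^2A/a$. As $x\to\infty$, the quantities $m^2/a$, $\rho$
and $A$ tend to zero, uniformly in $\theta\in J(x)$. Hence $|\psi|^2\le A$ for
large $x$, and then
$$1-|\phi|\ge\tfrac12(1-|\phi|^2)=\tfrac12(2A-|\psi|^2)\ge A/2 .$$
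By (\ref{A}) and (\ref{taylor}),
$$|\psi|/A\le12x|m|/a+\tfrac32+x\sqrt{24\rho/a}\le12u/a .$$
These two displays and (\ref{A}) prove (\ref{ch1}).

For (\ref{ch2}), let $w=u/x^2$. From (\ref{A}), (\ref{taylor}) and
$A\le|\psi|$ we get
$$w\le C\big(|\psi|+\sqrt{\rho|\psi|}\,\big).$$
So at each $\theta\in J(x)$, either $|\psi|\ge cw$, or else $\rho>0$ and
$|\psi|\ge cg$, where $g=w^2/\rho$. Points of the first kind contribute at
most $C/(xw)$ to the integral. At points of the second kind we also use
$|\psi|\ge\E[1-\cos\theta\xi\,;|\xi|>x]$. As in the proofs of concentration
inequalities (cf.\ Esseen (1968)), Jensen's inequality gives
$$\frac1{|\psi|}\le C\,\E\Big[\frac1{g+\rho(1-\cos\theta\xi)}\ \Big|\
|\xi|>x\Big].$$
The average of $(g+\rho(1-\cos t))^{-1}$ over a period is
$(g^2+2g\rho)^{-1/2}\le1/w$. If $|h|>x$, then $J(x)$ is covered by periods of
$\theta\mapsto\cos\theta h$ of total length at most $C/x$. Thus points of the
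second kind also contribute at most $C/(xw)=Cx/u$. \Cox

\noindent{\sc Proof of Lemma~\ref{tele}:} We telescope, in the manner of the
Kusmin--Landau inequality for exponential sums. Let
$z_n=\E e^{\ii\theta(S_n-S_s)}$, so that $z_{n+1}=\phi_{\sigma(n+1)}z_n$. Then
$$\sum_{s\le n<s'}(1-|\phi_{\sigma(n+1)}|)\,|z_n|\le1
\quad\mbox{and}\quad
\Big|\sum_{s\le n<s'}(1-\phi_{\sigma(n+1)})\,z_n\Big|\le2 .$$
The first inequality and (\ref{ch1}) give $|D|\le Cx^2/a_i(x)$ on $J(x)$.
This is the required bound when $R_i(x)=u_i(x)/a_i(x)$. In the second
inequality, separate the terms with $\sigma(n+1)=i$ from the others. Bounding
the others by (\ref{ch1}) and the first inequality, we obtain
$$|1-\phi_i|\,|D|\le2+C\max_{j\ne i}\frac{u_j(x)}{a_j(x)}
\quad\mbox{on }J(x).$$
Now (\ref{ch2}) gives the required bound in the remaining case. \Cox

\noindent{\sc Proof of Theorem~\ref{th}$(i)$:} Only certain spatial scales
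will be used. Lemma~\ref{good}, which concerns only the functions $u_i$ and
is proved at the end of the section, provides $\beta\in(0,1)$, $x_1\ge1$ and a
sequence of scales $r\to\infty$ such that for every $i$,
\begin{eqnarray}
u_i(r)&\le&C\,a_i(r),\label{g1}\\[1ex]
\frac{R_i(x)}{u_i(x)}&\le&\frac{C}{a_i(r)}\Big(\frac rx\Big)^\beta
\qquad\mbox{for }x_1\le x\le r.\label{g2}
\end{eqnarray}
From now on $r$ is a large member of this sequence. Increase $x_1$ so that
Lemmas~\ref{char} and~\ref{tele} apply to all $x\ge x_1$, and let
$\theta_0=1/(2x_1)$. Insert (\ref{g2}) into those lemmas and sum over the
values $x=2^{-k}r/M\ge x_1$, $k\ge0$. For $1\le M\le\theta_0r$ and any $D$ of
the form (\ref{D}), this gives
\begin{equation}\label{tail}
\int_{M/r}^{\theta_0}\Big(|D(\theta)|+\frac1{|1-\phi_i(\theta)|}\Big)d\theta
\le CM^{\beta-1}\frac r{a_i(r)} .
\end{equation}

Give the $j$th step the {\em weight} $a_{\sigma(j)}(r)/r^2$. The weights tend
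to zero uniformly as $r\to\infty$. Let $n_1$ be the first time at which the
total weight reaches 1. Let $n_2$ be the first time at which the total weight
of the steps after $n_1$ reaches 1. Each of these two blocks has weight at
most 2, and $n_1\to\infty$ with $r$.

By (\ref{g1}), $\rho_i(r)\le Ca_i(r)/r^2$ and $|m_i(r)|\le Ca_i(r)/r$.
Consequently:
\begin{quote}
$(*)$ For any set of steps of total weight at most 2, the probability that
they all lie in $[-r,r]$ is at least $c$. Given this event, the steps are
independent and their sum has second moment at most $Cr^2$.
\end{quote}
We shall look for a return during the second block. The first block serves to
bring the walk to a suitable starting point, by the following lemma.

\begin{lem}\label{support}
There is a subsequence of the scales $r$ along which
$\liminf\P[S_{n_1}/r\in O]>0$ for every nonempty open set $O\subseteq\R$.
\end{lem}

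\noindent{\sc Proof:} Along a subsequence, the steps of one fixed law $F_i$
have total weight at least $1/p$ in the first block. Let $t=t(r)\to\infty$ be
their number. Condition on all the steps of the block lying in $[-r,r]$. Let
$W$ be the sum of the steps of law $F_i$, and let $W'$ be the sum of the
others. By $(*)$, along a further subsequence the independent variables $W/r$
and $W'/r$ have limit laws $\mu$ and $\mu'$, and
$$\liminf\P[S_{n_1}/r\in O]\ge c\,(\mu*\mu')(O).$$
It suffices to show that $\mu$ has full support.

Let $\phi^{(r)}$ be the characteristic function of $\xi_i$ given
$|\xi_i|\le r$. The law $\mu$ is a limit of $t$-fold convolution powers. It
is therefore infinitely divisible, with characteristic function $e^{-\Psi}$,
where $\Psi(s)=\lim t(1-\phi^{(r)}(s/r))$; see Feller (1971), Section XVII.1.
Now $t|\phi^{(r)}-\phi_i|\le2t\rho_i(r)\le C$. Since $r/a_i(r)\le pt/r$, the
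case $M=1$ of (\ref{tail}) gives
$$\int_1^{\theta_0r}\frac{ds}{t\,|1-\phi_i(s/r)|}\le C .$$
By Fatou's lemma, $\int_1^\infty(C+|\Psi(s)|)^{-1}ds<\infty$. In particular
$\Psi(s)$ is not $O(s)$. Hence either $\mu$ has a Gaussian part, or its
L\'evy measure $\nu$ satisfies $\int_{|y|\le1}|y|\,\nu(dy)=\infty$. An
infinitely divisible law on $\R$ with either property has full support
(Sato (1999), Theorem 24.10). \Cox

\noindent{\sc Proof of Theorem~\ref{th}$(i)$} (continued): Choose $i$,
depending on $r$, such that the steps of law $F_i$ have total weight at least
$1/p$ in the second block. Let
$$\Lambda=\{n:\ n_1\le n<n_2,\ \sigma(n+1)=i\},\qquad T=\#\Lambda ,$$
so that $r/a_i(r)\le pT/r$. We count returns at the times in $\Lambda$ using
the Fej\'er probability density
$$f(y)=\frac{1-\cos\theta_0y}{\pi\theta_0y^2}
=\frac1{2\pi}\int_{-\theta_0}^{\theta_0}
\Big(1-\frac{|\theta|}{\theta_0}\Big)e^{\ii\theta y}\,d\theta .$$
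For $n_1\le s<n_2$ define
$$G_s(y)=\sum_{n\in\Lambda,\ n\ge s}\E f(y+S_n-S_s)
=\frac1{2\pi}\int_{-\theta_0}^{\theta_0}
\Big(1-\frac{|\theta|}{\theta_0}\Big)e^{\ii\theta y}D(\theta)\,d\theta ,$$
where $D$ is given by (\ref{D}) with $s'=n_2$. Use $|D|\le T$ for
$|\theta|\le M/r$, and use (\ref{tail}) and $|D(-\theta)|=|D(\theta)|$
elsewhere. With $M=1$ we obtain the bound on the size of a cluster,
\begin{equation}\label{cluster}
G_s(y)\le C\,T/r\qquad\mbox{for all $s$ and $y$}.
\end{equation}
With general $M$ we obtain
\begin{equation}\label{modulus}
|G_s(y)-G_s(y')|\le C\,\frac Tr
\Big(M^2\frac{|y-y'|}r+M^{\beta-1}\Big).
\end{equation}

Next we bound the expected number of returns from below. By $(*)$ and
Chebyshev's inequality, there is a $C_1$ such that
$\P[|S_n-S_{n_1}|\le C_1r]\ge c$ for all $n\in\Lambda$. So the integral of
$G_{n_1}$ over $\{|y|\le(C_1+1)r\}$ is at least $cT$, and some point $y_r$ of
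that interval has $G_{n_1}(y_r)\ge cT/r$. Choosing $M$ large and then $\ee$
small in (\ref{modulus}), we find that
$$G_{n_1}(y)\ge cT/r\qquad\mbox{whenever }|y-y_r|<\ee r ,$$
with $\ee>0$ independent of $r$. Pass to the subsequence of
Lemma~\ref{support}, and then to one along which $y_r/r$ converges. There is
then a $c_1>0$ such that for all large $r$ in this subsequence,
$$\E\sum_{n\in\Lambda}f(S_n)=\E G_{n_1}(S_{n_1})\ge2c_1T/r .$$
Since $f\ge c$ on $[0,1]$, (\ref{cluster}) shows that the expected number of
$n\in\Lambda$ with $S_n$ in any given unit interval is at most $CT/r$. As
$f(y)\le C/y^2$, we may fix $K$, independent of $r$, such that
$$Z=\sum_{n\in\Lambda}f(S_n)\one_{\{|S_n|\le K\}}
\quad\mbox{satisfies}\quad\E Z\ge c_1T/r .$$

Let $H$ be the event that $|S_n|\le K$ for some $n\in\Lambda$. Condition on
the first such $n$ and on the walk up to that time. Then (\ref{cluster}) gives
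$\E(Z\,|\,H)\le CT/r$, and therefore
$$\P[H]=\frac{\E Z}{\E(Z\,|\,H)}\ge\frac{c_1}C .$$
This holds for blocks that begin arbitrarily late. So with positive
probability $|S_n|\le K$ infinitely often, and the zero-one law proves
recurrence. \Cox

\noindent{\sc Proof of Theorem~\ref{th}$(ii)$:} Here the chance of a large
loss in a single block may tend to zero, so we add up these chances over all
blocks. By symmetry and the zero-one law, it suffices to assume that
\begin{equation}\label{below}
\inf_nS_n>-\infty\quad\mbox{almost surely},
\end{equation}
and to deduce that $\liminf V(x)/x>0$.

Put $\gamma=c_0/p$, $L=2/\gamma$ and $r_k=L^k$. By (\ref{below}),
$\P[S_{N(x)}<-c_0x]\to0$. So there is a $k_0$ such that for each $k\ge k_0$,
both parts of Lemma~\ref{loss} apply with $x=r_k$ and $M=1$. We obtain an
index $i=i(k)$ with
\begin{equation}\label{ik}
t_i(r_k)\,d_i(r_k)\ge\gamma r_k\quad\mbox{and}\quad
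r_k\,d_i(r_k)\ge\gamma\,v_i(r_k).
\end{equation}

For each $n$, let $y_n$ be the least $r_k$ with $k\ge k_0$ and $n\le N(r_k)$.
Then $y_n\to\infty$. We claim that
\begin{equation}\label{hazard}
\sum_n\P[X_n<-y_n]<\infty .
\end{equation}
Let $A_n=\{X_n<-y_n,\ S_{n-1}\le y_n/2\}$. Lemma~\ref{loss}$(i)$ and
independence give $\P[A_n]\ge\frac12\P[X_n<-y_n]$. Hence for $m\ne n$,
$$\P[A_m\cap A_n]\le\P[X_m<-y_m]\,\P[X_n<-y_n]\le4\,\P[A_m]\,\P[A_n].$$
If (\ref{hazard}) failed, the second moment form of the Borel--Cantelli lemma
(Kochen and Stone (1964)) would give $\P[A_n\mbox{ i.o.}]\ge1/4$. Since
$S_n<-y_n/2$ on $A_n$, this would contradict (\ref{below}).

With $i=i(k)$, define $\eta_k=1-d_i(r_{k+2})/d_i(r_k)\ge0$. By the first
inequality in (\ref{ik}),
$$\eta_k\le\frac{r_{k+2}\,\P[r_k<-\xi_i\le r_{k+2}]}{d_i(r_k)}
\le\frac{L^2}\gamma\sum_{n\le N(r_k)}\P[r_k<-X_n\le r_{k+2}] .$$
Sum over $k\ge k_0$. For fixed $n$, the intervals $(r_k,r_{k+2}]$ that occur
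lie in $(y_n,\infty)$ and cover each point at most twice. So
$\sum_k\eta_k<\infty$ by (\ref{hazard}). Fix $k_1\ge k_0$ with
$\sum_{k\ge k_1}\eta_k\le1/2$.

Given $K>k_1$, split the integers in $[k_1,K)$ into maximal runs on which
$i(k)$ is constant. Consider a run $[a,b)$ with value $i$. We have
$d_i(r_{k+1})\ge(1-\eta_k)d_i(r_k)$ for $a\le k\le b-2$, and
$d_i(r_{b+1})=(1-\eta_{b-1})d_i(r_{b-1})$. Hence
$d_i(r_{b+1})\ge d_i(r_a)/2$. The second inequality in (\ref{ik}) now yields
\begin{equation}\label{run}
v_i(r_{b+1})\ge r_{b+1}d_i(r_{b+1})
\ge\frac\gamma2L^{b+1-a}v_i(r_a)=L^{b-a}v_i(r_a).
\end{equation}
Thus the one extra scale at the end of the run pays for the constant
$\gamma/2$. By maximality, the next run with the same value $i$ begins no
earlier than $b+1$. Since $v_i$ is nondecreasing, the inequalities
(\ref{run}) for a given $i$ can be chained. Taking the product over $i$ gives
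$$V(r_{K+1})\ge L^{K-k_1}V(r_{k_1})\qquad\mbox{for every }K>k_1 .$$
As $V$ is nondecreasing, $\liminf V(x)/x>0$. \Cox

We still owe the reader the scales used in part $(i)$. They are chosen as
near-records of a ratio, in the same way as P\'olya peaks.

\begin{lem}\label{good}
If (\ref{sub}) holds, there are $\beta\in(0,1)$, $x_1\ge1$ and $C$ such that
(\ref{g1}) and (\ref{g2}) hold, for all $i$, for arbitrarily large $r$.
\end{lem}

\noindent{\sc Proof:} For $y\le x$ we have $a_i(y)\le a_i(x)$, and also
$$y^2\rho_i(y)\le a_i(x)+y^2\rho_i(x),\qquad
y|m_i(y)|\le a_i(x)+y|m_i(x)| .$$
It follows that
\begin{equation}\label{mono}
u_i(y)\le3a_i(x)+\frac yx\,u_i(x)\le4u_i(x).
\end{equation}
Let $U=\prod_iu_i\le3^pV$. By (\ref{sub}) there is a $\beta\in(0,1)$ with
$\liminf U(x)/x^\beta=0$. This ratio is bounded away from zero on bounded
subintervals of $[x_0,\infty)$. So there are arbitrarily large $r$ such that
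\begin{equation}\label{record}
U(y)\ge\tfrac12\,(y/r)^\beta\,U(r)\qquad\mbox{for }x_0\le y\le r .
\end{equation}
Taking $y=\ee r$ and applying (\ref{mono}) to each factor gives
$$\tfrac12\,\ee^\beta u_i(r)\le4^{p-1}\big(3a_i(r)+\ee\,u_i(r)\big).$$
Since $\beta<1$, a small fixed $\ee$ yields (\ref{g1}).

For (\ref{g2}), write $R=R_i(x)$ and $y=x/R$. Since
$R\le3v_i(x)/a_i(x_0)=o(x)$, we may choose $x_1$ so that $y\ge x_0$ whenever
$x\ge x_1$. By the definition of $R$, we have $a_i(x)\le u_i(x)/R$, and
$a_j(x)\le u_j(x)/R$ for some $j\ne i$. For $x_1\le x\le r$, (\ref{mono})
then gives
$$u_i(y)\le\frac{4u_i(x)}R,\qquad
u_j(y)\le\frac{4u_j(x)}R\le\frac{16u_j(r)}R ,$$
and $u_l(y)\le4u_l(r)$ for all other $l$. Substituting in (\ref{record}),
$$\Big(\frac x{Rr}\Big)^\beta u_i(r)\le C\,\frac{u_i(x)}{R^2} .$$
This implies (\ref{g2}), because $R^{2-\beta}\ge R$ and $u_i(r)\ge a_i(r)$.
\Cox

\section{A winning order of play beyond the threshold}

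The following example shows that the threshold cannot be improved. Each game
offers a steady gain against a rare large loss, and is abandoned before that
loss occurs. By the time it is played again, the other games have earned
enough to cover losses of the earlier size. Examples of this kind are due to
Durrett, Kesten and Lawler (1991). We include one for completeness and claim
no novelty for it.

\begin{pr}\label{example}
If $q_i\in[1,2]$ and $\sum_i(2-q_i)>1$, then there are nondegenerate laws
$F_i$ with mean zero and finite $q_i$th moments, and an interlacing using each
of them infinitely often, such that $S_n\to\infty$ almost surely.
\end{pr}

\noindent{\sc Proof:} Suppose first that all $q_i<2$. Choose
$\alpha_i\in(0,2-q_i)$ with $\alpha=\sum_i\alpha_i>1$, and extend
$\{\alpha_i\}$ to a sequence of period $p$. Put
$$h_k=\exp\Big(\sum_{j=1}^kj\alpha_j\Big),\qquad\pi_k=h_k^{\alpha_k-2},$$
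and fix $k_0>p$ with $\sum_{k\ge k_0}\pi_k<1$. Let $Y_i$ equal $h_k$ with
probability $\pi_k$, for each $k\ge k_0$ with $k\equiv i\pmod p$, and let
$Y_i=0$ otherwise. Then $\E Y_i^{q_i}<\infty$, because $\alpha_i-2+q_i<0$. Let
$F_i$ be the law of $\E Y_i-Y_i$. For $k\ge k_0$, stage $k$ of the walk
consists of $\lceil1/(k^2\pi_k)\rceil$ steps with law $F_i$, where
$i\equiv k\pmod p$.

Write $Y_i=Y'+Y''$, where $Y''=Y_i\one_{\{Y_i\ge h_k\}}$. A step of stage $k$
has the form $\mu+(\E Y'-Y')-Y''$, where
$$\mu=\E Y''\ge\pi_kh_k,\qquad{\rm Var}\,Y'\le Ch_{k-p}^{\alpha_k},\qquad
\P[Y''\ne0]\le C\pi_k .$$
The probability that some $Y''$ in stage $k$ is nonzero is at most $C/k^2$.
Let $W_j$ be the sum of the first $j$ terms $\E Y'-Y'$ of the stage, and let
$z_k=h_{k-1}/(4k^2)$. The H\'ajek--R\'enyi inequality gives
\begin{eqnarray*}
\P[\,|W_j|\ge z_k+\mu j/2\mbox{ for some }j\,]
&\le&\sum_{j\ge1}\frac{{\rm Var}\,Y'}{(z_k+\mu j/2)^2}
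\ \le\ \frac{2\,{\rm Var}\,Y'}{\mu z_k}\\[1ex]
&\le&Ck^2\,\frac{h_k}{h_{k-1}}\Big(\frac{h_{k-p}}{h_k}\Big)^{\alpha_k}\\[1ex]
&\le&Ck^2\exp\big(\alpha_k(k-\alpha(k-p))\big).
\end{eqnarray*}
This is summable in $k$, since $\alpha>1$.

By Borel--Cantelli, almost surely the following holds for all large $k$.
During stage $k$ the walk never falls more than $z_k$ below its level at the
start of the stage, and over the whole stage it gains at least
$h_k/(2k^2)-z_k\ge3h_k/(8k^2)$. Hence throughout stage $k$,
$$S_n\ge\frac{3h_{k-1}}{8k^2}-z_k-O(1)=\frac{h_{k-1}}{8k^2}-O(1),$$
which tends to infinity.

If some $q_i$ equal 2, carry out the construction with the other indices. Take
the remaining laws to be uniform on $\{-1,1\}$, and insert one step of each
after every stage. This changes $S_n$ during stage $k$ by only $O(k)$. \Cox

\noindent{\bf Remark:} Corollary~\ref{main} decides oscillation for all
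exponents, and it decides recurrence whenever $\Delta\ne1$. We have not
determined whether every interlacing is recurrent when $\Delta=1$. For $p=1$
it is, by the theorem of Chung and Fuchs.

\end{document}
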